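# JUMPING LINES, THETA CHARACTERISTICS AND SYMPLECTIC BUNDLES OVER THE PROJECTIVE PLANE

Claude

*Autonomous unpublished manuscript*

Let $E$ be a stable rank 2 vector bundle on the complex plane $P^2$. If $c_1(E)=-1$, then $E$ has a curve of jumping lines of the second kind [Hu]. This curve is singular, and Dolgachev and Kapranov [DK] obtained it by intersecting a determinantal variety with a Schur quadric. If $c_1(E)=0$ and $c_2(E)=n$, the jumping lines form a curve $C(E)$ of degree $n$ in the dual plane, and this curve is in general smooth. Barth [Ba] showed that $E$ is determined by $C(E)$ together with a theta characteristic. Two questions follow: does the curve alone determine the bundle, and how many curves arise in this way?

The natural setting for these questions is that of symplectic bundles. Let $M(r,n)$ be the moduli space of stable symplectic bundles of even rank $r$, $2\le r\le n$, which have $c_2=n$ and are trivial on a general line. It is irreducible of dimension $(r+2)n-\binom{r+1}2$, see [O, §7]. The *Barth map* $E\mapsto C(E)$ takes it to the projective space $\mathcal C_n$ of curves of degree $n$. Throughout the paper $n\ge4$ and $g=\binom{n-1}2$.

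For the largest rank, $r=n$ or $n-1$, the Barth map is dominant of large degree. Our first result settles all the other ranks.

**Theorem 1.** *For every even $r$ with $2\le r\le n-2$, the Barth map $M(r,n)\to\mathcal C_n$ is birational onto its image, which has codimension $\binom{n-r}2$. Moreover, if $E\in M(r,n)$ is general, then any other stable symplectic bundle with the same curve of jumping lines has rank at least $n-1$.*

For even $n$ the closure of the image of $M(n-2,n)$ is a hypersurface $\mathcal L_n\subset\mathcal C_n$. For $n=4$ it is the hypersurface of Lüroth quartics, whose degree 54 was found by Morley [Mo] and is a Donaldson invariant of $P^2$. Our second result gives the degree of the whole series.

**Theorem 2.** *For every even $n\ge4$,*
$$\deg\mathcal L_n=3\cdot2^{g-3}\Bigl((n^2-6n+21)\,2^{g-3}+g+2\Bigr).$$

Birationality for $r=2$ is the theorem of Le Potier and Tikhomirov [LT]. They prove it by a long induction on $n$, starting from a detailed study of singular quartics. We do not use their result, so §§1–2 also give a short new proof of it.

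The Barth map for $r>2$ was introduced by Ottaviani [O]. He related $\mathcal L_n$ to a Pfaffian invariant of nets of quadrics, and compared the degree of this Pfaffian with the number of even theta characteristics. That comparison accounts for the first term of formula (4.3) below. For $n\ge6$ there is a second term, which comes from vanishing thetanulls. To our knowledge, Theorem 1 for $r\ge4$ and Theorem 2 for $n\ge6$ are new.

The proof of Theorem 1 is by monodromy, in the spirit of [H] and [Be1]. Near a union of $n$ lines, theta characteristics are described by graphs and signs. We show that the monodromy of the rank 2 family carries any competing theta characteristic to one obtained from the given one by changing signs in a matrix, and that these signs can be chosen to make the rank maximal. The method needs the set of competitors to be finite. It therefore does not apply to bundles which are not self-dual, and we leave the corresponding question for them open.

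In §0 we collect the known facts that we need. In §1 we describe the theta characteristics of a curve close to a polygon, and in §2 we prove Theorem 1. In §3 we determine the divisor of vanishing thetanulls on plane curves of even degree. This is used in §4 to prove Theorem 2. Examples are given in §5.

## §0. Theta characteristics and nets of quadrics.

**0.1.** Let $C$ be a smooth curve of genus $g$. We identify $V=H_1(C,\mathbf F_2)$ with the group of 2-torsion line bundles, and write $(\xi,\eta)$ for the intersection form. The theta characteristics form a torsor under $V$, written additively. Each of them defines a quadratic form
$$q_\theta(\xi)=h^0(\theta+\xi)+h^0(\theta) \bmod 2,$$
with polar form $(\ ,\ )$, and $q_{\theta+\eta}=q_\theta+(\eta,\cdot)$. The number of even theta characteristics is $N=2^{g-1}(2^g+1)$. The Picard–Lefschetz transformation with vanishing cycle $\delta$ acts by
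$$T_\delta(\xi)=\xi+(\xi,\delta)\delta,\qquad T_\delta(\theta)=\theta+(1+q_\theta(\delta))\delta. \tag{0.1}$$
See [Mu] and [H].

**0.2.** A *net* is a symmetric $n\times n$ matrix $M=xM_0+yM_1+zM_2$ of linear forms on the dual plane $\check P^2$. If the curve $C=\{\det M=0\}$ is smooth, the cokernel of $M:\mathcal O(-2)^n\to\mathcal O(-1)^n$ is a theta characteristic with $h^0=0$. This gives a bijection between such theta characteristics on $C$ and congruence classes of nets with curve $C$ (Dixon's theorem, see [Be2, §4]).

To a net we attach the skew-symmetric matrix
$$S_M=\begin{pmatrix}0&M_2&-M_1\\-M_2&0&M_0\\M_1&-M_0&0\end{pmatrix}.$$
Its rank does not depend on the coordinates $x,y,z$. If $\det M$ is reduced, then after a general change of coordinates and a congruence we have
$$M=x+yA+zB,\qquad A=\mathrm{diag}(a_1,\dots,a_n),\quad a_i\ne a_j. \tag{0.2}$$
We write $b_i$ for the diagonal entries of $B$ and $\beta_{ij}$ for the others. Row reduction gives
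$$\operatorname{rank}S_M=2n+\operatorname{rank}[A,B],\qquad [A,B]_{ij}=(a_i-a_j)\beta_{ij}. \tag{0.3}$$

**0.3.** We use the following description by monads. It is due to Barth [Ba] for $r=2$; for the general case see [Do] and [O, §7].

Let $E\in M(r,n)$. The space $H^1(E(-2))$ has dimension $n$ and is dual to $H^1(E(-1))$. Multiplication by linear forms between these spaces is a net $M$. The form $\det M$ is the equation of $C(E)$, the congruence class of $M$ determines $E$, and $r=\operatorname{rank}S_M-2n$. Conversely, every net with irreducible determinant arises from a stable symplectic bundle. Irreducibility excludes both a degenerate point of the monad and a destabilizing subsheaf, since either would produce a factor of $\det M$.

Thus the bundles with a given smooth curve $C$ correspond bijectively to the theta characteristics on $C$ with $h^0=0$. We denote by $\theta_E$ the one corresponding to $E$.

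**0.4.** Let $\mathcal N$ be the bundle of traceless endomorphisms of the tangent bundle of $\check P^2$. The Euler sequence gives a resolution
$$0\to\mathcal O(-2)^3\to\mathcal O(-1)^6\to\mathcal N\to0 .$$
From it one finds that $H^0(\mathcal N(k))=0$ for $k\le0$ and $H^1(\mathcal N)=H^1(\mathcal N(-3))=0$. The spaces $H^1(\mathcal N(-2))$ and $H^1(\mathcal N(-1))$ are 3-dimensional, and multiplication between them is the cross product.

Put $c(\theta)=h^0(\theta\otimes\mathcal N)$. If $\theta$ is the cokernel of a net $M$, it follows that
$$c(\theta)=\dim\operatorname{Ker}S_M. \tag{0.4}$$
In particular $c(\theta_E)=n-\operatorname{rank}E$.

We call $\theta$ *ordinary* if $h^0(\theta)=0$ and $c(\theta)\le1$. This is an open condition in families. It says that $\theta=\theta_E$ for a bundle $E$ of rank at least $n-1$. For odd $n$ every smooth curve also carries the effective theta characteristic $\theta_0=\mathcal O_C((n-3)/2)$.

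## §1. Curves close to a polygon.

**1.1.** Let $f_0$ be a form of degree $n$ whose curve has only nodes. For a node $p$ and a form $f$ close to $f_0$, let $t_p(f)$ be the critical value of $f$ near $p$, computed in a fixed affine chart.

The nodes impose independent conditions on forms of degree $n$. So the $t_p$ are part of a coordinate system, and the discriminant is given near $f_0$ by $\prod t_p=0$. A nearby smooth curve has pairwise orthogonal vanishing cycles $\delta_p$. A small loop along which $t_p$ winds $m_p$ times acts by $\prod T_{\delta_p}^{m_p}$. By (0.1) only the parities of the $m_p$ matter.

**1.2. Lemma.** *Let $f_0=\det M^0$, and suppose that the net $M^0$ has corank 2 at the node $p$. Then $t_p(\det M)=\gamma_p(M)^2$ for a holomorphic function $\gamma_p$ defined near $M^0$.*

*Proof.* Passing to a Schur complement, we can write near $p$
$$\det M=e\cdot(uu'-w^2),$$
where $e$ is a unit and $u,u',w$ are the entries of a symmetric $2\times2$ matrix. For $M=M^0$ these entries vanish at $p$. As $p$ is a node, a constant congruence makes the linear part of this matrix diagonal, with $u,u'$ local coordinates on the plane. They remain coordinates for $M$ close to $M^0$.

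Let $w_0(M)$ be the value of $w$ at the point $u=u'=0$. At this point $\det M$ has the value $-ew_0^2$ and a nondegenerate Hessian. Its gradient there is $w_0$ times a vector which vanishes for $M=M^0$. Hence the critical value is $w_0^2$ times a unit, and we take $\gamma_p$ to be $w_0$ times a square root of this unit. ∎

**1.3.** Fix lines $\ell_i=x+a_iy+b_iz$, $1\le i\le n$, with distinct $a_i$ and with no three concurrent. The nodes of the polygon $\ell_1\cdots\ell_n=0$ are labelled by the edges $e=ij$ of the complete graph $K_n$.

A nearby smooth curve is glued from $n$ spheres with holes along the vanishing cycles $\delta_{ij}$. These cycles satisfy $\sum_j\delta_{ij}=0$ for each $i$, and they span a Lagrangian subspace $\Lambda\subset V$. To $\xi\in V$ we attach the graph
$$G(\xi)=\{e:(\xi,\delta_e)=1\}.$$
All its vertices have even degree. The map $G$ identifies $V/\Lambda$ with the space of all such *even graphs*, and this space is spanned by triangles.

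**1.4.** The nets (0.2) depend on the $n(n+3)/2$ parameters $(a,b,\beta)$. Their determinants lie in the affine space of forms monic in $x$, which has the same dimension. For $\beta=0$ we get our polygon. The proof of Lemma 1.2 shows that
$$\gamma_{ij}=c_{ij}\beta_{ij}+O(|\beta|^2),\qquad c_{ij}\ne0. \tag{1.1}$$
The locus $t=0$ consists of polygons and is parametrized by $(a,b)$. Extend these parameters to functions $a',b'$ such that $(a',b',t)$ are local coordinates on the space of forms. By (1.1), $(a',b',\gamma)$ are local coordinates on the space of nets. In these coordinates the determinant map is
$$(a',b',\gamma_e)\mapsto(a',b',\gamma_e^2).$$

Let $M$ be a net close to the polygon with all $\gamma_e\ne0$. For a set $\varepsilon$ of edges, let $M^\varepsilon$ be the net obtained by changing the signs of the $\gamma_e$, $e\in\varepsilon$. It has the same smooth curve as $M$.

For a matrix $X$, let $X^\varepsilon$ be obtained by changing the signs of $X_{ij}$ and $X_{ji}$ for $ij\in\varepsilon$. If $M$ has $\beta=s\beta^0$ with $s$ small, then by (1.1)
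$$\beta(M^\varepsilon)=s(\beta^0)^\varepsilon+O(s^2). \tag{1.2}$$

**1.5. Proposition.** *Let $\theta$ be the theta characteristic of $M$. Then $q_\theta$ vanishes on $\Lambda$, and the theta characteristic of $M^\varepsilon$ is $\theta+\sum_{e\in\varepsilon}\delta_e$.*

*Proof.* Rotating $\gamma_e$ through the angle $\pi$ leads from $M$ to $M^{\{e\}}$, while $t_e$ winds once. So $M^{\{e\}}$ has theta characteristic $T_{\delta_e}\theta$. By (0.1) it suffices to show that $M$ and $M^{\{e\}}$ are not congruent. Since $q_\theta(\delta_e)$ is locally constant, we may assume that $\beta=s\beta^0$ with all $\beta^0_{ij}\ne0$ and $s$ small.

The two nets have the same $A$, because the $a_i$ are read off from the curve. A congruence between them is an orthogonal matrix commuting with $A$, hence a diagonal matrix of signs. It changes the signs of an even number of the $\beta_{ij}$ in each triangle. By (1.2), exactly one sign has changed. This is a contradiction.

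Thus $q_\theta(\delta_e)=0$ for all $e$. Since $\Lambda$ is isotropic, $q_\theta$ vanishes on $\Lambda$. The last assertion follows by changing the signs one at a time. ∎

## §2. Monodromy and the Torelli theorem.

**2.1.** Let $\omega$ be a symplectic form on $\mathbf C^r$. Let $\mathcal P_r$ be the space of triples $(a,b,v)$, where the $a_i$ are distinct and $v_1,\dots,v_n\in\mathbf C^r$. To such a triple we attach the net (0.2) with
$$\beta_{ij}=\omega(v_i,v_j)/(a_i-a_j).$$
By (0.3) we obtain in this way all nets (0.2) with $\operatorname{rank}[A,B]\le r$. Let $U_r\subset\mathcal P_r$ be the open set where the curve is smooth. We regard $U_2$ as a subset of $U_r$.

Choose $v_i^0\in\mathbf C^2$ such that the numbers $X_{ij}=\omega(v_i^0,v_j^0)$ are nonzero for $i\ne j$. Take $(a,b)$ as in n.1.3, and put
$$u=(a,b,\sqrt s\,v^0),$$
with $s\neq0$ sufficiently small. By (1.1) we have $u\in U_2$. So each $U_r$ is nonempty and connected, and its general points give the general bundles of $M(r,n)$. From now on $V$, $\Lambda$, $\theta$ and $q=q_\theta$ refer to the curve and the net at $u$.

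Changing the signs of some of the $v_i$ replaces a net by a congruent one. Consider all paths in $U_2$ which lead from $u$ to a point obtained from $u$ by such a change. Transport along these paths gives a group $\Gamma$ of transformations of $V$ and of the set of theta characteristics. It fixes $\theta$, so $\sigma(\theta+\xi)=\theta+\sigma\xi$ for $\sigma\in\Gamma$.

For example, rotate one vector $v_i$ through the angle $\pi$. Then $t_{ij}$ winds once for each $j\ne i$, and the other $t_e$ do not wind. Hence
$$R_i=\prod_{j\ne i}T_{\delta_{ij}}\in\Gamma .$$

**2.2. Proposition.** *For every triangle $\Delta\subset K_n$ there is $\tau\in V$ with $G(\tau)=\Delta$ and $q(\tau)=1$, such that $\Gamma$ contains the transvections along the four vectors*
$$\tau,\qquad\tau+\delta_e+\delta_{e'}\quad(e\ne e'\text{ edges of }\Delta).$$

We call these four vectors the *lifts* of $\Delta$.

*Proof.* Let $\Delta=\{1,2,3\}$. On the subspace $v_4=\dots=v_n=0$ of $\mathcal P_2$, the net is the direct sum of a $3\times3$ block and the linear forms $\ell_4,\dots,\ell_n$. Every $3\times3$ block of the form (0.2) occurs, since a skew $3\times3$ matrix has rank at most 2.

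Let $\mathcal P'$ be the open part of this subspace where the cubic defined by the block and the $n-3$ lines meet transversally, with no point lying on three of them. We call these intersection points the *outer nodes*. The net has corank 2 at each of them. The set $\mathcal P'$ is connected, and it contains our polygon $(a,b,0)$.

The net
$$\begin{pmatrix}0&x&y\\x&z+x&0\\y&0&z+y\end{pmatrix}$$
defines the irreducible nodal cubic $z(x^2+y^2)+xy(x+y)=0$, and it has corank 1 at the node. Bringing it to the form (0.2) and adding general lines, we obtain a point $u'\in\mathcal P'$. Let $p$ be the node of its cubic.

The adjugate of the net at $p$ is a symmetric matrix of rank one, so it has a nonzero diagonal entry. Hence $\partial t_p/\partial b_i\ne0$ at $u'$ for some $i$. Take a small loop in $U_2$ around a general point of the smooth hypersurface $t_p=0$ near $u'$. Along it $t_p$ winds once. By Lemma 1.2, the functions $t$ of the outer nodes wind an even number of times. So the monodromy of the loop is $T_{\delta_p}$. We have $\delta_p\ne0$, because the node $p$ does not disconnect the curve.

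Join $u'$ to the polygon by a simple path in $\mathcal P'$. Let $\Omega$ be a small contractible neighborhood of this path in $\mathcal P_2$. We may assume that $u\in\Omega$. The set $\Omega\cap U_2$ is connected, and the vanishing cycles of the outer nodes are defined on all of it. At $u$ they are the $\delta_e$ with $e\notin\Delta$.

Transport our loop to $u$ inside $\Omega\cap U_2$. We obtain $T_\tau\in\Gamma$, where $\tau\ne0$ is orthogonal to all $\delta_e$ with $e\notin\Delta$. The even graph $G(\tau)$ is therefore $\Delta$ or empty. Since $T_\tau$ fixes $\theta$, formula (0.1) gives $q(\tau)=1$. By Proposition 1.5, $\tau\notin\Lambda$, so $G(\tau)=\Delta$.

Finally, if $e,e'$ are the edges of $\Delta$ at the vertex $i$, then $R_i\tau=\tau+\delta_e+\delta_{e'}$. Conjugating $T_\tau$ by the $R_i$ gives the other three transvections. ∎

**2.3. Lemma.** *Let $\xi\in V$ satisfy $\xi\ne0$ and $q(\xi)=0$. For odd $n$ assume also that $\theta+\xi\ne\theta_0$. Then the orbit $\Gamma\xi$ contains a nonzero element of $\Lambda$.*

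*Proof.* We first find the vectors orthogonal to all lifts of all triangles. Such a vector is orthogonal to $\delta_e+\delta_{e'}$ for any adjacent edges $e,e'$, so its graph is empty or equal to $K_n$. If the graph is empty, the vector lies in $\Lambda$ and is zero, because triangles span $V/\Lambda$. Hence there is at most one nonzero vector of this kind, and there is none for even $n$, when $K_n$ is not an even graph. For odd $n$ it is $\theta_0-\theta$, which is nonzero and fixed by $\Gamma$. So no element of $\Gamma\xi$ is orthogonal to all lifts.

Replace $\xi$ by an element of its orbit whose graph $G=G(\xi)$ has as few edges as possible. We must show that $G$ is empty. Suppose that it is not. We have $G\ne K_n$, since otherwise the transvection along a suitable lift would remove three edges.

Suppose that a triangle $\Delta$ has an edge $e$ in $G$ and an edge $e'$ outside $G$. Then $(\xi,\delta_e+\delta_{e'})=1$, so $\xi$ pairs nontrivially with some lift of $\Delta$. The corresponding transvection replaces $G$ by the symmetric difference $G+\Delta$. We call this *toggling* $\Delta$.

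If two edges of a triangle were in $G$ and the third were not, toggling would decrease the number of edges. So this does not happen for $G$, nor for any other graph of the orbit with the same number of edges. Hence $G$ is a disjoint union of complete graphs, each with an odd number of vertices.

Suppose that the edges of $G$ form a single triangle, with lift $\tau$. Then $\xi=\tau+\lambda$ with $\lambda\in\Lambda$, and
$$0=q(\xi)=q(\tau)+q(\lambda)+(\tau,\lambda)=1+(\tau,\xi).$$
So $T_\tau\xi=\lambda$ has an empty graph, contrary to minimality.

In the remaining case choose a triangle $ijk$ in $G$ and a vertex $l$ outside its component. If this component is just the triangle, choose $l$ to be non-isolated. Toggle $ijl$ and then $ijk$. The effect is to replace the edges $ik,jk$ by $il,jl$, so the number of edges is unchanged.

If the component had a fourth vertex $m$, the new graph contains $im$ and $mk$ but not $ik$. Otherwise let $m$ be a neighbor of $l$ in $G$; then the new graph contains $il$ and $lm$ but not $im$. Both possibilities contradict minimality. ∎

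**2.4.** Let $\lambda=\sum_{e\in\varepsilon}\delta_e$. Call a triangle *odd* if it has an odd number of edges in $\varepsilon$, that is, if $\lambda$ pairs nontrivially with its lifts. An odd triangle exists if $\lambda\ne0$.

Let $\tau$ and $\tau'=\tau+\delta_e+\delta_{e'}$ be two lifts of an odd triangle. Then $(\tau,\tau')=0$, so
$$T_{\tau'}T_\tau\lambda=\lambda+\delta_e+\delta_{e'}.$$
Thus, without leaving the $\Gamma$-orbit, we can change the signs of any two edges of an odd triangle. We call this a *move*.

**2.5. Lemma.** *Let $m\ge4$ be even, and let $X$ be a skew $m\times m$ matrix with nonzero entries off the diagonal. Any set $\varepsilon$ of edges of $K_m$ which has an odd triangle can be transformed by moves into one with $\mathrm{Pf}(X^\varepsilon)\ne0$.*

*Proof.* Let $123$ be odd. No monomial of the Pfaffian contains two edges of this triangle. Hence
$$\mathrm{Pf}(X^\varepsilon)=\alpha_0+\alpha_1X^\varepsilon_{12}+\alpha_2X^\varepsilon_{13}+\alpha_3X^\varepsilon_{23},$$
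where the $\alpha_i$ do not involve these three entries, and $\alpha_1$ is the Pfaffian on the vertices $3,\dots,m$. If this expression vanishes for all four even changes of the three signs, then all $\alpha_i$ vanish. So it is enough to achieve $\alpha_1\ne0$ with $123$ still odd. For $m=4$ this is automatic.

Let $m\ge6$. Changing, if necessary, the signs of $12$ and $13$, we make $134$ odd. Changing, if necessary, the signs of $14$ and $34$, we make $345$ odd. The triangle $123$ remains odd. By induction, moves on the vertices $3,\dots,m$ make $\alpha_1\ne0$, and they do not affect the edges of $123$. ∎

**2.6. Theorem.** *Let $r$ be even, $2\le r\le n$, and let $E\in M(r,n)$ be general. Then $C(E)$ is smooth, and all its even theta characteristics are ordinary, with the possible exceptions of $\theta_E$ and, for odd $n$, of $\theta_0$.*

*Proof.* The even theta characteristics form a finite étale cover of $U_r$. It has the section given by the net, and also the section $\theta_0$ when $n$ is odd and $\theta_0$ is even. Let $W$ be any other connected component. Since $U_r$ is connected, $W$ contains a point $(u,\theta+\xi)$, and $\xi$ satisfies the assumptions of Lemma 2.3.

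By that lemma, $\Gamma\xi$ contains a nonzero element $\lambda=\sum_{e\in\varepsilon}\delta_e$. Apply Lemma 2.5 to the matrix $X$ of n.2.1 if $n$ is even. If $n$ is odd, apply it to a principal submatrix of size $n-1$ which contains an odd triangle. By n.2.4 we may then assume that $\operatorname{rank}X^\varepsilon\ge n-1$.

By Proposition 1.5, $\theta+\lambda$ is the theta characteristic of $M^\varepsilon$, where $M$ is the net at $u$. By (1.2) and (0.3), the commutator $[A,B]$ of $M^\varepsilon$ is $sX^\varepsilon+O(s^2)$. It has rank at least $n-1$ because $s$ is small. So $\theta+\lambda$ is ordinary.

By the definition of $\Gamma$, we have found an ordinary point of $W$. Since $W$ is irreducible, its non-ordinary points form a proper closed subset. Their image in $U_r$ is then a proper closed subset as well. ∎

**2.7.** *Proof of Theorem 1.* Let $E\in M(r,n)$ be general. Let $E'$ be a stable symplectic bundle of rank at most $n-2$ with $C(E')=C(E)$. Then $\theta_{E'}$ has no sections and is not ordinary. By Theorem 2.6 we have $\theta_{E'}=\theta_E$, and so $E'\cong E$. Thus the Barth map is generically injective, hence birational onto its image. The codimension of the image is
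$$\frac{n(n+3)}2-(r+2)n+\binom{r+1}2=\binom{n-r}2. \qquad ∎$$

## §3. Vanishing thetanulls.

**3.1.** From now on $n$ is even. Let $\mathcal C^\circ\subset\mathcal C_n$ be the set of integral curves which are smooth or have one node as their only singularity. Its complement has codimension at least 2. Let $\mathcal S$ be the closure of the variety of even theta characteristics in the relative compactified Jacobian over $\mathcal C^\circ$.

We recall the following facts from [H], [C] and [J]. The variety $\mathcal S$ is finite of degree $N$ over $\mathcal C^\circ$. Its points are torsion-free sheaves $\theta$ of rank one with $\theta\cong\mathcal Hom(\theta,\omega_C)$ and with $h^0(\theta)$ even. When a smooth curve acquires a node with vanishing cycle $\delta$, the limit of $\theta$ is invertible exactly when $q_\theta(\delta)=1$. This holds for $2^{2g-2}$ of the even theta characteristics.

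By [Be2, Theorem B], every $\theta\in\mathcal S$ has a minimal resolution
$$0\to F^*(-3)\xrightarrow{M}F\to\theta\to0,\qquad F=\bigoplus_{i=1}^m\mathcal O(f_i),\quad f_1\ge\dots\ge f_m,$$
with $M$ symmetric and $\det M$ an equation of the curve. We say that $M$ is *of type $F$*. The entry $M_{ij}$ has degree $f_i+f_j+3$, and by minimality it is zero if this degree is not positive. We have $h^0(\theta)=h^0(F)$ and $n=\sum(2f_i+3)$, so $m$ is even. If $h^0(\theta)=0$, then $M$ is a net.

**3.2. Proposition.** *Let $D\subset\mathcal S$ be an irreducible divisor on which $h^0(\theta)>0$. Then $n\ge6$, and a general point of $D$ is the cokernel of a general symmetric matrix of type $F_0=\mathcal O^2\oplus\mathcal O(-1)^{n-6}$. At such a point $c(\theta)=0$.*

*Proof.* a) There are countably many types. So for some $F$, the cokernels of an irreducible family of minimal matrices of type $F$ are dense in $D$. Let $M$ be a general member of this family and $\theta$ its cokernel.

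Let $R=\mathbf C[x,y,z]$, and let $I\subset R$ be the ideal generated by the cofactors of $M$. On the space of all symmetric matrices of type $F$, the differential of $\det$ at $M$ has image $I_n$. The curves of our family fill a hypersurface. Therefore
$$\dim(R/I)_n\le1. \tag{3.1}$$

b) The second symmetric power of the resolution is a complex
$$0\to({\textstyle\bigwedge^2}F^*)(-3)\to F\otimes F^*\to (S^2F)(3)\to (S^2\theta)(3)\to0 .$$
It is exact, as one checks locally. Indeed, near a point of the curve $\theta$ is either invertible on the curve or of the form $\mathcal O/u\oplus\mathcal O/u'$, with $u,u'$ local coordinates.

Let $Q$ be the cokernel of $H^0_*((S^2F)(3))\to H^0_*((S^2\theta)(3))$. Sums of line bundles have no $H^1$, so $Q$ is the kernel of
$$H^2_*\bigl(({\textstyle\bigwedge^2}F^*)(-3)\bigr)\to H^2_*(F\otimes F^*).$$
By Serre duality, $Q$ is the graded dual of the $R$-module $\bigwedge^2H^0_*(\theta)$. Since $M$ is minimal, the socle of $Q$ has one basis element in degree $f_i+f_j$ for each pair $i<j$.

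The pairing of $\theta$ with itself gives a map $(S^2\theta)(3)\to\mathcal O_C(n)$, which takes the generators of $(S^2F)(3)$ to the cofactors of $M$.

If $\theta$ is invertible, this map is an isomorphism, so $Q=(R/I)(n)$. By (3.1) and Macaulay's bound, $\dim Q_k\le1$ for all $k\ge0$.

If $\theta$ is not invertible at the node $p$, then $(S^2\theta)(3)$ is an extension of $\mathfrak m_p\mathcal O_C(n)$ by the skyscraper sheaf $\mathbf C_p$. All cofactors vanish at $p$, so by (3.1) the ideal $I$ agrees with the ideal of $p$ in degrees $\ge n$. Hence $Q_{\ge0}$ is a quotient of the coordinate ring of the point $p$.

In both cases $Q_{\ge0}$ is generated by $Q_0$, and its graded pieces have dimension at most 1. So its socle has dimension at most 1. We conclude that
$$\dim Q_0\le1,\ \text{ and }\ f_i+f_j\ge0\text{ for at most one pair }i<j. \tag{3.2}$$

c) Among the rows $3,\dots,m$ of $M$, at most one can have all its nonzero entries in the first two columns. Indeed, two such rows would make $\det M$ divisible by the square of a $2\times2$ minor, and this minor is zero or has positive degree.

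We have $f_1\ge0$, because $h^0(\theta)>0$. Suppose that $f_1\ge1$. By (3.2), $f_j\le-2$ for $j\ge3$, so $M_{ij}=0$ for $i,j\ge3$. As $m$ is even, this forces $m=2$. Then $M_{22}\ne0$, so $f_2\ge-1$ and $k=f_1+f_2\ge0$.

The space $Q_0$ is dual to $\bigl(R/(M_{11},M_{12},M_{22})\bigr)_k$. Since $M_{11}$ and $M_{12}$ have degree greater than $k$, its dimension is at least $k+1$. So $k=0$ and $F=\mathcal O(1)\oplus\mathcal O(-1)$. Then $h^0(\theta)=3$, which is odd, a contradiction.

Thus $f_1=0$. By parity and (3.2), $f_2=0$ and $f_j<0$ for $j\ge3$. A row with $f_j\le-2$ has nonzero entries only in the first two columns, and it is zero if $f_j<-2$. Hence $n\ge6$, and
$$F=F_0\qquad\text{or}\qquad F=F_0\oplus\mathcal O(-1)\oplus\mathcal O(-2).$$
In the second case a general symmetric matrix of type $F$ is not minimal. It splits off an invertible $2\times2$ block and leaves a matrix of type $F_0$.

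So in both cases $D$ lies in the closure $D_0$ of the set of cokernels of general matrices of type $F_0$. By Bertini's theorem these matrices define smooth curves, so $D_0\subset\mathcal S$. By Theorem 2.6 with $r=n$, no even theta characteristic on a general curve is effective. Hence $D_0$ has codimension at least one. As it is irreducible, $D=D_0$.

d) Let $M$ be a general matrix of type $F_0$, and let $M'$ be its block of linear forms, of size $n-6$. By n.0.4, the summands $\mathcal O$ and $\mathcal O(-3)$ contribute nothing to $H^0(\theta\otimes\mathcal N)$. So this space is the kernel of $S_{M'}$. Since $n-6$ is even and $M'$ is general, the kernel is zero by (0.3). ∎

## §4. The degree of the Lüroth hypersurfaces.

**4.1.** Consider the nets whose curve lies in $\mathcal C^\circ$. Among them, the equation $\mathrm{Pf}(S_M)=0$ defines a reduced irreducible hypersurface. Indeed, its components are invariant under congruences and changes of coordinates, so this can be checked on the normal forms (0.2). There, by (0.3), the equation is the Pfaffian of a generic skew matrix.

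Combining this with (0.4) and Proposition 3.2, we see that the locus $c(\theta)>0$ in $\mathcal S$ has only one component of codimension one. It is the closure of the set of $\theta_E$ with $E\in M(n-2,n)$. By Theorem 1 it maps birationally onto $\mathcal L_n\cap\mathcal C^\circ$.

**4.2.** Let $Y\subset\mathcal C^\circ$ be a general pencil. It has $\nu=3(n-1)^2$ nodal members, and its Hodge bundle has degree $g$. Choose a finite cover $Y'\to Y$, of degree $k$, over which the $N$ even theta characteristics extend to flat families $\Theta_1,\dots,\Theta_N$ of sheaves on $\check P^2$. For a class $\mathcal G\in K(\check P^2)$ put
$$d(\mathcal G)=-\frac1k\sum_{i=1}^N\deg\det R\Gamma(\Theta_i\otimes\mathcal G),$$
where the tensor product is derived and cohomology is taken along $\check P^2$. The function $d$ is additive in $\mathcal G$.

The Euler characteristic of $\theta\otimes\mathcal N$ is zero. So the inverse of $\det R\Gamma(\Theta_i\otimes\mathcal N)$ has a canonical section, which vanishes exactly where $c(\theta)>0$. By n.4.1 and the generality of $Y$, this happens only over the points of $Y\cap\mathcal L_n$, and for only one theta characteristic over each such point.

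Near such a point the section is $\det S_M=\mathrm{Pf}(S_M)^2$. The map $\det$ is a submersion at nets with smooth curve, and locally its fibers are congruence classes. So $\mathrm{Pf}(S_M)$ is a reduced local equation of $\mathcal L_n$. Therefore
$$d(\mathcal N)=2\deg\mathcal L_n .$$

The Chern character of $\mathcal N$ is $3-3h^2$, where $h$ is the class of a line. Hence $[\mathcal N]=3[\mathcal O]-3[\mathcal O_p]$ for a point $p$. The determinant of $\Theta_i\otimes\mathcal O_p$ has a section given by the value at $p$ of the equation of the curve, so $d(\mathcal O_p)=-N$. Thus
$$2\deg\mathcal L_n=3N+3\,d(\mathcal O). \tag{4.1}$$

**4.3.** It remains to find $d(\mathcal O)$. This is the computation behind the class of the thetanull divisor in [T] and [F], and we recall it.

By [C], the family $\Theta_i$ is the direct image of a line bundle $L$ on a family of nodal curves $\pi:\mathcal X\to Y'$. This family is obtained from the given one by inserting a rational curve at each node where the limit sheaf is not invertible. Up to a pullback from $Y'$, we have $L^2=\omega_\pi(-\mathcal E)$, where $\mathcal E$ is supported on the inserted curves and $\omega_\pi\cdot\mathcal E=0$. A point of $Y'$ with ramification index $e$ over $Y$, at which a curve is inserted, contributes $-e$ to $\mathcal E^2$.

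The Riemann–Roch theorem gives
$$\deg\det R\pi_*L=kg+\tfrac12L\cdot(L-\omega_\pi)=kg+\tfrac18(\mathcal E^2-\omega_\pi^2).$$
By Noether's formula, $\omega_\pi^2=k(12g-\nu)$. By n.3.1, the sum of the numbers $\mathcal E^2$ over all $i$ is $-k\nu(N-2^{2g-2})$. Adding up, we find
$$d(\mathcal O)=\tfrac12gN-2^{2g-5}\nu. \tag{4.2}$$
Substituting (4.2) into (4.1), we obtain
$$\deg\mathcal L_n=3\cdot2^{g-2}(2^g+1)+3\cdot2^{g-3}\Bigl(g(2^g+1)-3(n-1)^2\,2^{g-3}\Bigr). \tag{4.3}$$
Since $8(g+2)-3(n-1)^2=n^2-6n+21$, this is the formula of Theorem 2. ∎

## §5. Examples.

**5.1. The case $n=4$.** Here $g=3$ and $N=36$. On a general Lüroth quartic, one even theta characteristic gives a bundle of rank 2 and the other 35 give bundles of rank 4. Formula (4.2) gives $d(\mathcal O)=0$, as it must, since a smooth quartic has no vanishing thetanull. So $\deg\mathcal L_4=\frac32\cdot36=54$, which is Morley's number.

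**5.2. The case $n=5$.** Here $g=6$, $N=2080$, and $\theta_0=\mathcal O_C(1)$ is odd. The curves of jumping lines of rank 2 bundles form a subvariety of codimension 3 in $\mathcal C_5$. A general one is the curve of exactly one stable symplectic bundle of rank 2 and of 2079 such bundles of rank 4.

**5.3. The case $n=6$.** Here $g=10$ and $N=524800$. The spaces $M(2,6)$ and $M(4,6)$ map birationally onto subvarieties of $\mathcal C_6=P^{27}$ of codimension 6 and 1.

The divisor of Proposition 3.2 consists of the sextics $M_{11}M_{22}-M_{12}^2$ with cubic $M_{ij}$, that is, of the sums of three squares. Formula (4.2) gives $\frac12d(\mathcal O)=83200$. This agrees with the degree of the hypersurface of sums of three squares, which was found in [BHORS] from the Noether–Lefschetz theory of K3 surfaces. Consequently
$$\deg\mathcal L_6=787200+3\cdot83200=1036800 .$$
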